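\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Fast Convergence for $\ell_\infty$ and $\ell_1$
Regression via Iteratively Reweighted Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ene and Vladu (ICML '19) showed that iteratively reweighted least squares
(IRLS) solves $\ell_\infty$ and $\ell_1$ regression in $m$ variables to
accuracy $1+\epsilon$ in
$O(m^{1/3}\log(1/\epsilon)/\epsilon^{2/3}+\log m/\epsilon^2)$ iterations.

We give a short, self-contained proof of their theorem. We multiply each
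weight by the absolute value of its coordinate, where they use the square,
and this makes a single potential decrease by an explicit amount in every
iteration. The analysis consists of two elementary lemmas, covers both norms,
and needs no phases or warm starts. It also gives the smaller bound
$O(m^{1/3}/\epsilon^{2/3}+\log(m/\epsilon)/\epsilon)$.
\end{abstract}

\section{Introduction}

Minimizing the $\ell_\infty$ or the $\ell_1$ norm subject to linear equations
is a basic task in optimization, with undirected maximum flow and basis
pursuit as special cases. The iteratively reweighted least squares method
(IRLS) approaches it by minimizing a weighted $\ell_2$ norm, adjusting the
weights according to the result, and repeating. The method goes back to
Lawson~\cite{Law61}, and is also studied in sparse recovery~\cite{DDFG10} and
as a model of slime mold dynamics~\cite{SV16}.

Christiano et al.~\cite{CKMST11} discovered that about $m^{1/3}$ least squares
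problems suffice to approximate maximum flow, and Chin et al.~\cite{CMMP13}
carried this over to regression. Ene and Vladu~\cite{EV19} then obtained a
much better dependence on the accuracy $\epsilon$ with a plain IRLS scheme.
For each of the two norms they prove an energy invariant and a convergence
bound with leading term $m^{1/3}\log(1/\epsilon)/\epsilon$, the latter through
an extremal lemma on products. A recursion over accuracies, in which each
level warm-starts the next, then improves $1/\epsilon$ to $1/\epsilon^{2/3}$.

In this paper we show that a different step size gives the
$1/\epsilon^{2/3}$ dependence directly. One loop serves both norms. Its
analysis, in Section~\ref{sec:analysis}, takes less than a page and relies on
no outside result.

\subsection{Main Theorem}

Throughout, $m\ge2$, $b\ne0$ and $0<\epsilon\le1/2$. The cases $m=1$ and $b=0$
are trivial, and a larger $\epsilon$ can be replaced by $1/2$. Logarithms are
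in base~$2$.

\begin{theorem}\label{thm:main}
Let $A\in\R^{n\times m}$, let $b$ be in the column span of $A$, and let $M>0$.
For each $p\in\{\infty,1\}$ there is an algorithm which, given
$(A,b,\epsilon,M)$, outputs one of the following:
\begin{enumerate}
\item a vector $x$ with $Ax=b$ and $\|x\|_p\le(1+\epsilon)M$;
\item a certificate that $\min_{x:Ax=b}\|x\|_p\ge(1-\epsilon)M$.
\end{enumerate}
It performs at most $T+1$ iterations, where
\begin{equation}\label{eq:T}
T=\left\lceil \frac{8\,m^{1/3}}{\epsilon^{2/3}}
 +\frac{4\log(m/\epsilon)}{\epsilon}\right\rceil .
\end{equation}
Each iteration solves one system $ADA^\top\phi=b$ with $D$ diagonal and
positive, multiplies the solution by $A^\top$, and does $O(m+n)$ further
arithmetic operations.
\end{theorem}

Since $\log(1/\epsilon)\ge1$ and
$\log(m/\epsilon)\le\log m+1/\epsilon\le2(\log m)/\epsilon$, we have
\[
T+1=O\left(\frac{m^{1/3}\log(1/\epsilon)}{\epsilon^{2/3}}
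 +\frac{\log m}{\epsilon^2}\right).
\]
Thus Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{EV19}. For
$\epsilon\ge(\log m)^3/m$ the bound is simply $O(m^{1/3}/\epsilon^{2/3})$.

\subsection{Relation to Previous IRLS Methods}

Scale the problem so that the target value is $1$, and let $z$ be the least
squares solution for weights $r$. Lawson's iteration is $r_i\gets r_i|z_i|$,
up to normalization; see~\cite{RU68,Cli72,ZH24} for its convergence theory.
Ene and Vladu set $r_i\gets r_iz_i^2$ when $|z_i|\ge1+\epsilon$ and leave the
other weights alone. Our rule is
\[
r_i\gets r_i\cdot\max\{1,|z_i|\},
\]
which is Lawson's rule with decreases forbidden. So we reprove the theorem
of~\cite{EV19} with a modified algorithm, and make no new claim about theirs.

Much of the framework is inherited. Averaging the well-behaved iterates, and
charging the others to the growth of the energy, is the width reduction idea
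of~\cite{CKMST11}. From~\cite{EV19} we take the comparison of the energy with
the total weight, the lower bound on the energy after reweighting (reproved in
Lemma~\ref{lem:descent}), and the remark that the $\ell_1$ problem can be
solved through its dual. The stopping test appears in~\cite{ENV25b}, and
per-step decrease estimates are familiar from other analyses of IRLS, such
as~\cite{DDFG10}. Our contribution is the observation that the clipped Lawson
step leaves a surplus in the energy invariant, together with the argument that
turns this surplus into the full iteration bound.

The later IRLS algorithms of Ene, Nguyen and Vladu~\cite{ENV25a,ENV25b} extend
the invariant of~\cite{EV19} to $\ell_p$ norms and to overdetermined problems.
Their $\ell_\infty$ bounds have $1/\epsilon$ in the leading term and retain an
additive $1/\epsilon^2$. By a different route, Carmon et al.~\cite{CJJ20}
solve $\ell_\infty$ regression with
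$m^{1/3}\epsilon^{-2/3}\operatorname{polylog}(m/\epsilon)$ linear systems, and
Jambulapati, Liu and Sidford~\cite{JLS22} replace $m$ by the smaller dimension
in overdetermined problems. These two bounds have no additive term, so they
are better than~\eqref{eq:T} for very small $\epsilon$. They rest on
Monteiro--Svaiter acceleration, and because of their logarithmic factors they
do not imply the theorem of~\cite{EV19}.

\section{Preliminaries}

\subsection{Basic Notation}

\paragraph{Vectors and matrices.}
Products, quotients, powers, absolute values and maxima of vectors are taken
entrywise. We write $\mathbf 1$ for the all-ones vector and $D(r)$ for the
diagonal matrix with diagonal $r$. If $D$ is diagonal and positive, then
$ADA^\top$ has the same image as $A$, so $ADA^\top\phi=b$ is solvable.

\paragraph{Energy.}
Let $\cS\subseteq\R^m$ be a nonempty affine subspace. The \emph{energy} of a
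weight vector $r>0$ is
\[
\cE(r)=\min_{z\in\cS}\ip{r}{z^2}.
\]
By the first-order optimality condition, a point $z\in\cS$ is the minimizer if
and only if $\ip{rz}{w}$ is the same for all $w\in\cS$. Taking $w=z$
identifies the common value:
\begin{equation}\label{eq:opt}
\ip{rz}{w}=\ip{r}{z^2}=\cE(r)\qquad\text{for all }w\in\cS .
\end{equation}

\subsection{Proof Technique}

Both regression problems reduce to one task: find a point $z\in\cS$ with
$\|z\|_\infty\le1+\epsilon$, or weights $r$ with
$\cE(r)\ge(1-\epsilon)\|r\|_1$. We track the potential
\[
\Phi(r)=\|r\|_1-\cE(r).
\]
It is at most $m$ for $r=\mathbf 1$, and it exceeds $\epsilon\|r\|_1$ for as
long as $r$ is not an answer.

Suppose we multiply $r$ by a vector $\alpha$. We will see that $\Phi$ drops by
at least
\[
\sum_{i=1}^m r_i\,(\alpha_i-1)\left(\frac{z_i^2}{\alpha_i}-1\right).
\]
For $|z_i|>1$, the $i$th term vanishes both at $\alpha_i=1$ and at
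$\alpha_i=z_i^2$, which is the step of~\cite{EV19}. It is largest at
$\alpha_i=|z_i|$, where it equals $r_i(|z_i|-1)^2$. With this choice every
violation of the target is paid for out of a total budget of $m$, and becomes
more expensive as its weight grows. We average the iterates whose cost is at
most $2m/T$. Within these, the violations of any one coordinate add up to
$O(\sqrt{m/T}+\log(m/\epsilon))$, and~\eqref{eq:T} makes this at most
$\epsilon T/2$.

\subsection{Infeasibility Certificates}\label{sec:cert}

We use the same certificates as~\cite{EV19}.

\paragraph{$\ell_\infty$ minimization.}
A certificate is a vector $r>0$ with
$\min_{x:Ax=b}\ip{r}{x^2}\ge(1-\epsilon)^2M^2\|r\|_1$. Since
$\ip{r}{x^2}\le\|r\|_1\|x\|_\infty^2$, it shows that every solution of $Ax=b$
has $\|x\|_\infty\ge(1-\epsilon)M$.

\paragraph{$\ell_1$ minimization.}
A certificate is a vector $\psi$ with
$b^\top\psi/\|A^\top\psi\|_\infty\ge(1-\epsilon)M$. Every solution of $Ax=b$
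satisfies $b^\top\psi=\ip{A^\top\psi}{x}\le\|A^\top\psi\|_\infty\|x\|_1$, and
so has $\|x\|_1\ge(1-\epsilon)M$.

\section{The Algorithms}\label{sec:algorithms}

Both algorithms run Algorithm~\ref{alg:reweight}, on different subspaces. It
returns either weights $r$ with $\cE(r)\ge(1-\epsilon)\|r\|_1$, or an average
$\bar z$ of points of $\cS$. Lemma~\ref{lem:conv} will show that
$\|\bar z\|_\infty\le1+\epsilon$ in the second case. Here we deduce
Theorem~\ref{thm:main} from that fact.

\begin{algorithm}[ht]
\caption{\textsc{Reweight}$(\cS,\epsilon)$}\label{alg:reweight}
\begin{algorithmic}[1]
\STATE Let $r^{(0)}=\mathbf 1$, and let $T$ be as in~\eqref{eq:T}.
\FOR{$t=0,1,\dots,T$}
\STATE $z^{(t)}=\arg\min_{z\in\cS}\ip{r^{(t)}}{z^2}$.
\STATE \textbf{if} $\cE(r^{(t)})\ge(1-\epsilon)\|r^{(t)}\|_1$
       \textbf{then return} $r^{(t)}$.\label{line:test}
\STATE $u^{(t)}=\max\{|z^{(t)}|-1,\,0\}$ \ and \
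       $g_t=\ip{r^{(t)}}{(u^{(t)})^2}$.
\STATE $r^{(t+1)}=r^{(t)}\cdot(1+u^{(t)})$.
\ENDFOR
\STATE \textbf{return} the average $\bar z$ of the $z^{(t)}$ over
       $I=\{0\le t<T: g_t\le 2m/T\}$.\label{line:avg}
\end{algorithmic}
\end{algorithm}

\subsection{The $\ell_\infty$ Minimization Algorithm}

Take $\cS=\{z:Az=b/M\}$. Given $r$, solve $AD(r)^{-1}A^\top\phi=b$ and set
$z=D(r)^{-1}A^\top\phi/M$. Then $z\in\cS$, and $\ip{rz}{w}=b^\top\phi/M^2$ for
every $w\in\cS$. Hence $z$ is the required minimizer.

\paragraph{Correctness.}
If the routine returns $\bar z$, output $x=M\bar z$, which satisfies $Ax=b$
and $\|x\|_\infty\le(1+\epsilon)M$. If it returns $r$, then
$\min_{x:Ax=b}\ip{r}{x^2}=M^2\cE(r)\ge(1-\epsilon)M^2\|r\|_1$, so $r$ is a
certificate.

\subsection{The $\ell_1$ Minimization Algorithm}

Take $\cS=\{A^\top\psi:b^\top\psi=M\}$. Given $r$, solve $AD(r)A^\top\phi=b$
and set $x=D(r)A^\top\phi$. Then $Ax=b$, so $x\neq0$ and
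$b^\top\phi=\ip{x}{A^\top\phi}=\ip{1/r}{x^2}>0$. Set
$\psi=M\phi/(b^\top\phi)$ and $z=A^\top\psi\in\cS$. We have
$rz=Mx/(b^\top\phi)$, while $\ip{x}{w}=M$ for every $w\in\cS$. Hence $z$ is
the required minimizer, and $\cE(r)=M^2/(b^\top\phi)$ by~\eqref{eq:opt}.

\paragraph{Correctness.}
If the routine returns $r$, output the corresponding $x$. By Cauchy--Schwarz,
\[
\|x\|_1^2\le\|r\|_1\ip{1/r}{x^2}=\frac{M^2\|r\|_1}{\cE(r)}
\le\frac{M^2}{1-\epsilon}\le(1+\epsilon)^2M^2 .
\]
If it returns $\bar z$, let $\bar\psi$ be the average of the corresponding
vectors $\psi$. Then $b^\top\bar\psi=M$ and $A^\top\bar\psi=\bar z$, so
$b^\top\bar\psi/\|A^\top\bar\psi\|_\infty\ge M/(1+\epsilon)\ge(1-\epsilon)M$.
Thus $\bar\psi$ is a certificate.

\section{The Algorithm Analysis}\label{sec:analysis}

\subsection{The Potential Decrease}

\begin{lemma}\label{lem:descent}
Let $r>0$, let $z$ minimize $\ip{r}{z^2}$ over $\cS$, and let
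$u=\max\{|z|-1,0\}$. Then
\[
\Phi(r)-\Phi\bigl(r\cdot(1+u)\bigr)\ge\ip{r}{u^2}.
\]
\end{lemma}

\begin{proof}
Let $\alpha>0$ be a vector and let $w\in\cS$. Expanding $(\alpha w-z)^2\ge0$
gives $\alpha w^2\ge2zw-z^2/\alpha$ entrywise. Take the inner product with
$r$, apply~\eqref{eq:opt}, and minimize over $w$ to get
$\cE(r\alpha)\ge\ip{r}{2z^2-z^2/\alpha}$. Therefore
\[
\Phi(r)-\Phi(r\alpha)=\ip{r}{1-z^2-\alpha}+\cE(r\alpha)
\ge\ip{r}{1+z^2-\alpha-z^2/\alpha}.
\]
Now let $\alpha=1+u$. If $|z_i|\le1$, then $\alpha_i=1$ and the $i$th term is
$0=r_iu_i^2$. Otherwise $\alpha_i=|z_i|$ and the $i$th term is
$r_i(|z_i|-1)^2=r_iu_i^2$.
\end{proof}

\subsection{Convergence Proof}

\begin{lemma}\label{lem:conv}
If \textsc{Reweight} reaches line~\ref{line:avg}, then $|I|\ge T/2$ and
$\|\bar z\|_\infty\le1+\epsilon$.
\end{lemma}

\begin{proof}
We have $\Phi(r^{(0)})\le m$. The test on line~\ref{line:test} failed for
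$t=T$, so $\Phi(r^{(T)})>\epsilon\|r^{(T)}\|_1$. Summing
Lemma~\ref{lem:descent} over $0\le t<T$ gives
\[
\epsilon\|r^{(T)}\|_1+\sum_{t<T}g_t\le m .
\]
Hence $\|r^{(T)}\|_1\le m/\epsilon$, and at most $T/2$ of these $g_t$ exceed
$2m/T$. In particular $|I|\ge T/2$.

Fix a coordinate $i$, and recall that
$r_i^{(t)}=\prod_{s<t}(1+u_i^{(s)})$, where every factor is at least $1$. Call
$t\in I$ \emph{small} if $u_i^{(t)}\le1$ and \emph{large} otherwise. Since
$v\le\log(1+v)$ for $v\in[0,1]$,
\[
\sum_{t\text{ small}}u_i^{(t)}\le\log r_i^{(T)}\le\log(m/\epsilon).
\]
Each large step at least doubles $r_i$. So if a large step $t$ is preceded by
$k$ others, then
$2^k(u_i^{(t)})^2\le r_i^{(t)}(u_i^{(t)})^2\le g_t\le2m/T$. It follows that
\[
\sum_{t\text{ large}}u_i^{(t)}\le\sqrt{2m/T}\,\sum_{k\ge0}2^{-k/2}
\le5\sqrt{m/T}.
\]
Finally, $|z_i^{(t)}|\le1+u_i^{(t)}$, and therefore
\[
|\bar z_i|\le1+\frac1{|I|}\sum_{t\in I}u_i^{(t)}
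\le1+\frac{2\log(m/\epsilon)}{T}+\frac{10\sqrt m}{T^{3/2}} .
\]
By~\eqref{eq:T}, the last two terms are at most $\epsilon/2$ and
$10\epsilon/8^{3/2}<\epsilon/2$, respectively.
\end{proof}

Together with Section~\ref{sec:algorithms}, this proves
Theorem~\ref{thm:main}.

\end{document}
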